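# Thermal Activation, Dispersion, and the Nucleation Barrier for Localized Waves in Non-Potential Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The activation barrier $\Delta$ for the noise-induced creation of a localized wave below the onset $\epsilon=0$ of convection is derived from two-dimensional amplitude equations which have no potential. For a subcritical bifurcation we determine the smallest barrier compatible with given dissipative coefficients, throughout the bistable range. Near onset it is half the barrier of the potential equation. In a strongly dispersive regime the barrier near onset is found exactly. It is linear in $\epsilon$ and is fixed by the dispersion alone. In the Riecke-Granzow model of electroconvection worms, $\Delta$ instead stays above a positive constant as $\epsilon\to0$.

---

A pattern-forming system can leave a linearly stable uniform state when noise creates a localized structure of sufficient amplitude. If the dynamics has a potential, the waiting time obeys an Arrhenius law whose barrier is the potential of a critical nucleus [1]. Traveling waves generally have no potential [2]. Nonetheless Bisang and Ahlers [3] found that the localized waves of nematic electroconvection, called worms [4], appear below onset at a rate which suggests thermal activation. They fitted the lifetime $\tau$ of the conduction state with Kramers' formula for a one-variable Landau potential, and called for a theory of the non-potential case. Worms have been attributed to a subcritical primary bifurcation [5], and alternatively to a supercritical one coupled to a slow field [6].

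Weak-noise theory replaces the potential by the minimum of an action [7], but this minimum is rarely known. For the complex Ginzburg-Landau equation it is known when the dispersive coefficients are proportional to the dissipative ones, and otherwise in a gradient expansion [8]. For the damped nonlinear Schrödinger equation there are bounds on exit times [9] and numerical optimal paths [10]. Recent theories of nucleation without detailed balance treat large droplets with thin walls [11,12], or the vicinity of an instability with one real critical mode, where a potential reappears [12]. These do not cover a wave pulse near a Hopf bifurcation.

In this letter we treat that case in two dimensions. We obtain a lower bound on the barrier for arbitrary dispersion and show that it is optimal. We then determine the barrier near onset for strong dispersion, and find that the potential value does not reappear. Finally we show that the mechanism of Ref. [6] gives a qualitatively different dependence on $\epsilon$.

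In a co-moving frame and in suitable units, a wave near a subcritical bifurcation is described on the plane by

$$\partial_tA=\epsilon A+(1+ib)\nabla^2A+(g+ic)|A|^2A-(k+id)|A|^4A+u. \tag{1}$$

Here $g,k>0$ and $\mu\equiv-\epsilon>0$. The force $u$ is white noise of intensity $2\eta$ per real component. A path has the weight $e^{-S/\eta}$, with

$$S=\tfrac14\int\|u\|^2dt. \tag{2}$$

We use the $L^2$ norm and the real scalar product $(A,B)=\mathrm{Re}\int\bar AB$, and write

$$\rho=|A|^2,\quad M=\int\rho,\quad K=\int|\nabla A|^2,\quad P=\int\rho^2,\quad W=\int\rho^3.$$

The barrier $\Delta$ is the infimum of $S$ over paths which leave $A=0$ at $t=-\infty$ and for which $M$ does not tend to zero as $t\to\infty$. It gives the lifetime through $\ln\tau\simeq\Delta/\eta$ [7,13].

Let $Q$ be the positive radial solution of $\nabla^2Q-Q+Q^3=0$, and $N=\int Q^2\simeq11.70$. We need the Gagliardo-Nirenberg inequalities

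$$P\le\frac2NMK,\qquad W\le CPK,\qquad\int\rho^5\le CPK^3, \tag{3}$$

of which the first is sharp [14]. For $b=c=d=0$, Eq. (1) has the potential $F=\frac12(\mu M+K-\frac g2P+\frac k3W)$. Near onset its nucleus is $\sqrt{\mu/g}\,Q(\sqrt\mu\,x)$ and its barrier is $\Delta_0\simeq N|\epsilon|/2g$.

To state the results for Eq. (1), we introduce the slowest decay rate at a given $M$,

$$\Lambda(m)=\mu+\frac1m\inf_{M=m}(K-gP+kW), \tag{4}$$

and its first zero $m_*$. In the whole bistable range $0<\mu<g^2/4k$, and for all $b,c,d$,

$$\Delta\ge\Delta_*\equiv\frac12\int_0^{m_*}\Lambda(m)\,dm\ge\frac{N|\epsilon|}{4g}. \tag{5}$$

The bound $\Delta_*$ cannot be improved at any $\epsilon$ in this range, because

$$\lim_{b\to\infty}\Delta=\Delta_*\qquad\text{for }c=2gb,\ d=3kb. \tag{6}$$

Further, for fixed ratios $0<c/b<2g$ and $d/b\ge0$,

$$\frac{\Delta}{|\epsilon|}\to\frac N2\,\frac bc\qquad\text{as }b\to\infty\text{ and }\epsilon\to0^-, \tag{7}$$

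regardless of how the two limits are taken. Thus $\Delta/\Delta_0\to gb/c$. This equals one at $c/b=g$, as in the known proportional case, and it takes every value above $1/2$.

We begin with Eq. (5). The dispersive terms conserve $M$, so

$$\tfrac12\dot M=-\mu M-K+gP-kW+(A,u)\le-\Lambda(M)M+(A,u). \tag{8}$$

A dilation gives $\Lambda(m)=\mu+\inf_{M=1}(K/m-gP+kW)$. Hence $\Lambda$ is non-increasing, and it is continuous because it is concave in $1/m$. It equals $\mu$ for $m\le N/2g$ by Eq. (3), and it tends to $\mu-g^2/4k<0$ at large $m$.

If $M\le m<m_*$ at all times, then $\dot M\le-\Lambda(m)M+\|u\|^2/\Lambda(m)$, and $M\to0$ whenever $S$ is finite. A nucleating path must therefore pass through every value of $M$ below $m_*$. While $M<m_*$,

$$\tfrac12\Lambda\dot M\le-\Lambda^2M+\Lambda\,(A,u)\le\tfrac14\|u\|^2.$$

Integration gives Eq. (5). A balance of this kind was used for exit times in Ref. [9]. The proof is unaffected by any added term which conserves $M$, such as anisotropic dispersion. In a small cell it yields precisely the Kramers exponent used by Bisang and Ahlers [15].

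For Eqs. (6) and (7) we put $\gamma=c/b>0$, $\kappa=d/b\ge0$, $\nu=1/b$, and

$$H=K-\tfrac\gamma2P+\tfrac\kappa3W,\qquad h=-\nabla^2A-\gamma\rho A+\kappa\rho^2A.$$

Then $\dot H=2(h,\partial_tA)$, and Eq. (1) reads

$$\partial_tA=-ibh+G,\qquad G=u-F',\qquad F'=(\mu-\nabla^2-g\rho+k\rho^2)A. \tag{9}$$

Measuring $A$, $x$, and $t$ in units of $\mu^{1/2}$, $\mu^{-1/2}$, and $\mu^{-1}$ replaces $(\mu,k,\kappa,S)$ by $(1,\mu k,\mu\kappa,S/\mu)$. The approach to onset is thus equivalent to $k,\kappa\to0$ at fixed $\mu$. All constants $C$ below are independent of $b$ and uniform for bounded $k,\kappa\ge0$.

We first show that strong dispersion removes the nonlinear gain when $M$ is small enough. Fix $m<N/\gamma$ and consider paths with $S$ below a fixed bound. Let $p=\int P\,dt$, taken from a time at which $M+H\le1$ until $M$ first reaches $m$, or to infinity if it never does. We claim that $p\to0$ as $b\to\infty$, uniformly over these paths.

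For the moment we follow the path only while the accumulated $p$ is below a small constant $p_0$. Equation (8) then gives $\int(M+K)dt\le C$, and Eq. (3) gives $H\ge(1-\gamma m/N)K$. Both $-h$ and $G$ differ from $\nabla^2A$ by terms whose squared norm is at most $C(M+\|u\|^2+W+\int\rho^5)$. Since $\dot H=2(h,G)$, Eq. (3) yields

$$\dot H+\|\nabla^2A\|^2\le C(M+\|u\|^2)+CP(1+H)^3. \tag{10}$$

It follows that $H\le C+Cp_0(1+\sup H)^3$. If $p_0$ is small enough, $H$ remains bounded by continuity. Therefore

$$K\le C,\qquad\int(M+K+P+W+\|G\|^2)\,dt\le C. \tag{11}$$

To bound $p$ we adapt the interaction Morawetz estimate of Dodson and Murphy [16] to the forced, dissipative equation. Take a small $\theta>0$ and a smooth radial function $0\le\chi_0\le1$ which equals 1 for $|x|\le1-\theta$ and 0 for $|x|\ge1$. Put $\chi(x)=\chi_0((x-x_0)/r)$, and define an average over these windows and a weight $\psi$ by

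$$\langle\cdots\rangle=\theta\int_R^{Re^{1/\theta}}\frac{dr}r\int\frac{d^2x_0}{\pi r^2}\cdots,\qquad\psi(x-y)=\langle\chi^2(x)\chi^2(y)\rangle.$$

With $z=x-y$ we have $\psi=\theta\int\phi(z/r)\,dr/r$, where $\phi$ is smooth, radial, compactly supported, and between 0 and 1. Hence

$$z\cdot\nabla\psi=\theta\,[\phi(z/R)-\phi(ze^{-1/\theta}/R)].$$

The field $\mathbf a=z\psi(z)$ is therefore bounded, with $\partial_la_i=\psi\delta_{il}+O(\theta)$ and $|\nabla^2\nabla\cdot\mathbf a|\le C_\theta/R^2$.

Let $\mathbf j=2\,\mathrm{Im}\,\bar A\nabla A$ and

$$I=\iint\rho(y)\,\mathbf a(x-y)\cdot\mathbf j(x)\,dx\,dy.$$

We write $\dot I=bI_1+I_2$ for the contributions of the two terms of Eq. (9). The flow $\partial_tA=-ih$ gives $\partial_t\rho=-\nabla\cdot\mathbf j$ and

$$\partial_tj_i=-4\partial_l\mathrm{Re}(\partial_i\bar A\,\partial_lA)+\partial_i(\nabla^2\rho+\gamma\rho^2-\tfrac43\kappa\rho^3).$$

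Integrating by parts, we find

$$\begin{aligned}I_1=&\iint\partial_la_i\,\big[4\rho(y)\,\mathrm{Re}(\partial_i\bar A\,\partial_lA)(x)-j_l(y)j_i(x)\big]\\&-\iint(\nabla\cdot\mathbf a)\,\rho(y)\,\big[\nabla^2\rho+\gamma\rho^2-\tfrac43\kappa\rho^3\big](x).\end{aligned} \tag{12}$$

The term with $\nabla^2\rho$ is at most $C_\theta M/R^2$ in magnitude. In the others, replacing $\partial_la_i$ by $\psi\delta_{il}$ makes an error of at most $C\theta(K+P+W)$, because $\int|\mathbf j|\le2\sqrt{MK}$. The term with $\kappa$ is then non-negative and can be dropped. What remains is $\langle T\rangle$, where

$$T=4m_\chi\int\chi^2|\nabla A|^2-\Big|\int\chi^2\mathbf j\,\Big|^2-2\gamma m_\chi\int\chi^2\rho^2,\qquad m_\chi=\int\chi^2\rho.$$

If $m_\chi=0$, then $T=0$. Otherwise put $\tilde A=e^{-i\xi\cdot x}A$ with $\xi=\int\chi^2\mathbf j/2m_\chi$. The first two terms of $T$ equal

$$4m_\chi\int\chi^2|\nabla\tilde A|^2=4m_\chi\Big[\|\nabla(\chi\tilde A)\|^2+\int\rho\,\chi\nabla^2\chi\Big].$$

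By Eq. (3), $4m_\chi\|\nabla(\chi\tilde A)\|^2\ge2N\int\chi^4\rho^2$. We also have $m_\chi\le m$, $\langle\chi^4\rangle\ge(1-\theta)^2$, $\langle\chi^2\rangle\le1$, and $\langle|\chi\nabla^2\chi|\rangle\le C_\theta/R^2$. Choosing $R^2=C_\theta/\theta$ gives

$$I_1\ge2[N(1-\theta)^2-\gamma m]\,P-C\theta\,(M+K+P+W). \tag{13}$$

Next, $|I|\le C_\theta$. One integration by parts removes the derivative from $G$ and gives $|I_2|\le C_\theta\|G\|(M+K)^{1/2}$. Integrating $\dot I$ and using Eqs. (11) and (13), we obtain for small $\theta$

$$(N-\gamma m)\,p\le C\theta+C_\theta/b.$$

We choose $\theta$ small and then $b$ large. The value $p_0$ is then never reached, and $p$ is as small as we please. This proves the claim.

Equation (8) implies $\frac12\dot M\le gP+\|u\|^2/4\mu$, whose right side is integrable. If $M$ never reaches $m$, it therefore has a limit, which is zero by Eq. (11). If it does reach $m$, moving the initial time to $-\infty$ gives $S\ge\frac12\mu m-\mu gp$. Since $m<N/\gamma$ was arbitrary,

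$$\liminf_{b\to\infty}\Delta\ge\frac{\mu N}{2\gamma}. \tag{14}$$

This holds uniformly as $k,\kappa\to0$, and is the lower half of Eq. (7).

For the upper bounds we construct a path from the solitons $\varphi_\omega$, the positive radial decaying solutions of

$$L\varphi\equiv(-\nabla^2+\omega-\gamma\varphi^2+\kappa\varphi^4)\varphi=0.$$

They exist and are unique for $0<\omega<3\gamma^2/16\kappa$. The kernel of $L$ is spanned by $\varphi$, and the linearization of the soliton equation is invertible on real radial functions [14,17]. Thus $\varphi_\omega$ depends smoothly on $\omega$ and on $\kappa\ge0$. It equals $\sqrt{\omega/\gamma}\,Q(\sqrt\omega x)$ at $\kappa=0$. For small $\omega$ it has $M=N/\gamma+O(\omega)$ and $K,H=O(\omega)$. It obeys the Pohozaev identity

$$H+\omega M=K, \tag{15}$$

and it minimizes $K$ among all non-zero fields which obey Eq. (15) [18].

The dissipative terms, apart from the damping $\mu$, give the soliton a growth rate

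$$\lambda(\omega)=(gP-K-kW)/M.$$

Suppose that $\lambda(\omega)=\mu$ has a simple root $\omega_*$. Our path has three stages. It first creates a wide soliton with a small frequency $\omega_0$, then follows the solitons to $\omega_*$, and finally rests on an exact pulse.

The first stage is the time reverse of a solution of the auxiliary equation

$$\partial_tB=(ib-1)h[B]-\mu B,\qquad B(0)=(1-\nu)\varphi_{\omega_0}.$$

We show that $B$ decays while remaining wide, by a potential-well argument of the Payne-Sattinger type [19]. Put

$$\Phi=H+\omega_0M,\qquad J=K+\omega_0M-\gamma P+\kappa W,$$

and let $K_0=O(\omega_0)$ be the common value of $\Phi$ and $K$ on $\varphi_{\omega_0}$. Any field $B$ with $J=0$ satisfies

$$\Phi[\sqrt y\,B]=\Phi[B]-(y-1)^2\big[\tfrac\gamma2P-\tfrac\kappa3(y+2)W\big]. \tag{16}$$

For small $K$, Eq. (3) makes the bracket positive for $0\le y\le2$. Applying Eq. (16) and its $y$-derivative to $\varphi_{\omega_0}$ shows that $\Phi<K_0$ and $J>0$ initially. The auxiliary equation gives

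$$\tfrac12\dot\Phi=-\|h+\omega_0B\|^2-(\mu-\omega_0)J,\qquad\tfrac12\dot M=-J-(\mu-\omega_0)M. \tag{17}$$

While $J>0$, therefore, $\Phi<K_0$ and $M$ decays exponentially. The identity $K+\omega_0M=2\Phi-J+\frac\kappa3W$ gives $K\le2K_0+CK^2$, so $K\le3K_0$ by continuity.

Suppose that $J$ first vanishes at a non-zero field $B$. Evaluated on $\sqrt yB$, the difference $\Phi-K$ is positive for small $y$, and equals $2(\frac\kappa3W-K)<0$ at $y=2$. At some intermediate $y$, Eq. (15) holds, and there $\Phi=K\ge K_0$. Equation (16) then gives $\Phi[B]\ge K_0$, a contradiction.

The bounds thus hold for all times, and the solution is global. By Eq. (17), $J$ is integrable in time, and $J\ge K/2$ once $M$ is small. Hence the decreasing function $\Phi$ tends to zero, and so does $K$.

The path $A(t)=B(-t)$ solves Eq. (9) with

$$u=2(h+\mu A)+(\gamma-g)\rho A+(k-\kappa)\rho^2A.$$

Along it, $\frac12(H+\mu M)$ grows at the rate $\|h+\mu A\|^2$. The first term of $u$ alone therefore has the action $\frac12(H+\mu M)[B(0)]$. The other terms have squared norm at most $CMK^2$, whose time integral is $O(\omega_0^2)$. The first stage thus costs

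$$S_1=\frac{\mu N}{2\gamma}+O(\omega_0+\nu). \tag{18}$$

In the second stage we choose a smooth function $\omega(t)$ on a finite interval, going from $\omega_0$ to $\omega_*$. We set

$$A=e^{ib\int\omega\,dt}(\varphi_\omega+i\nu q),$$

with $q$ real. Apart from the phase factor, Eq. (9) requires

$$u=\partial_t\varphi+F'[\varphi]-Lq+O(\nu).$$

Since $L$ is invertible on the functions orthogonal to $\varphi$, we can choose $q$ to cancel everything except the component along $\varphi$. This leaves

$$S_2=\frac14\int\Big(\frac{\dot M}{2M}+\mu-\lambda\Big)^2M\,dt+O(\nu), \tag{19}$$

where $M$ and $\lambda$ are evaluated on $\varphi_{\omega(t)}$.

The third stage is a perturbed soliton of the kind studied by Thual and Fauve [20]. A field $A=e^{ib\omega t}(v+i\nu q)$, with $v$ and $q$ real and radial, solves Eq. (1) without force if

$$L_\rho v+\nu^2F_\rho q=0,\qquad L_\rho q=F_\rho v.$$

Here $L_\rho=\omega-\nabla^2-\gamma\rho+\kappa\rho^2$, $F_\rho=\mu-\nabla^2-g\rho+k\rho^2$, and $\rho=v^2+\nu^2q^2$. At $\nu=0$ the first equation is solved by $v=\varphi_\omega$. The second is solvable exactly when $\lambda(\omega)=\mu$. Non-degeneracy and $\lambda'(\omega_*)\ne0$ make the linearization in $(v,q,\omega)$ invertible, with $q\perp\varphi_{\omega_*}$. The implicit function theorem then gives an exact pulse whose profile and $\omega$ are within $O(\nu)$ of $\varphi_{\omega_*}$ and $\omega_*$. Remaining on it costs nothing, and $M$ does not decay.

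At each junction between stages, the two fields lie within $O(\nu)$ of the same soliton in the Sobolev norm of second order, once the phases are matched. Linear interpolation over a time $\nu$, in the frame rotating with that soliton, needs a force of order one. It therefore costs $O(\nu)$, and altogether $\Delta\le S_1+S_2+O(\nu)$.

We can now complete Eq. (7). At $k=\kappa=0$ all solitons have $M=N/\gamma$, and $\lambda=(2g/\gamma-1)\,\omega$. For $\gamma<2g$ there is a simple root $\omega_*$, which persists for small $k$ and $\kappa$. As $\nu,k,\kappa\to0$, the term $\dot M$ disappears from Eq. (19), and the limit of $S_2$ is at most a constant times the duration of the second stage. This duration and $\omega_0$ may be chosen arbitrarily small. Equations (14) and (18) then give Eq. (7).

For Eq. (6) we take $\gamma=2g$ and $\kappa=3k$, so that $H=K-gP+kW$ and $\lambda=-H/M$. For each $M>N/\gamma$, the minimum of $H$ is attained by a soliton [17]. Ricaud [21] proved that $dM/d\omega>0$ along the entire branch, so this soliton is unique, and $\Lambda(M)=\mu-\lambda$. From $dH=-\omega\,dM$ and Eq. (15) we get

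$$\lambda'=\frac K{M^2}\frac{dM}{d\omega}>0.$$

The root $\omega_*$ is thus simple and has $M=m_*$. Choosing $\dot M=2(\Lambda+\delta)M$ with $\delta>0$ in Eq. (19) gives

$$S_2\le\frac12\int_{M(\omega_0)}^{m_*}(\Lambda+\delta)\,dM+O(\nu).$$

We let $\nu\to0$ and then $\delta,\omega_0\to0$. Since $\Lambda=\mu$ below $N/2g$, the total action tends to at most $\Delta_*$. Together with Eq. (5), this proves Eq. (6).

Beyond $m_*$ the same path can be continued with $\dot M=2(\delta-\Lambda)M$, at a cost of at most $\delta/8$ per unit of $M$. In this limit the barrier is therefore the same for every detection threshold on $M$ above $m_*$. Bisang and Ahlers detected worms by a threshold on the image variance, and noted such an insensitivity. We note also that $\Delta_*$ is finite up to the saddle node $\mu=g^2/4k$, whereas the potential barrier diverges already at the Maxwell point $\mu=3g^2/16k$.

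We turn to the mechanism of Riecke and Granzow [6]. Zig and zag amplitudes $A_n$, with $\rho_n=|A_n|^2$, advect a damped real field $\zeta$:

$$\begin{aligned}\partial_tA_n&=\Big[\epsilon-\mathbf s_n\cdot\nabla+(1+ib)\nabla\cdot D_n\nabla+f\zeta-\sum_lg_{nl}\rho_l\Big]A_n+u_n,\\\partial_t\zeta&=\nabla\cdot D\nabla\zeta-\alpha\zeta+\sum_n\mathbf w_n\cdot\nabla\rho_n.\end{aligned} \tag{20}$$

We have added noise to the wave equations. The matrices $D_n\ge1$ and $D\ge0$ are real and symmetric, and $\alpha>0$. We assume $\mathrm{Re}\,g_{nl}\ge0$ and $\mathrm{Re}\,g_{nn}\ge g_0>0$, so that extended waves bifurcate supercritically. We also assume $\beta\equiv3-b^2>0$, which includes the values of $b$ used in Ref. [6]. With $w^2=\sum|\mathbf w_n|^2$, we find for all $\epsilon<0$ and all group velocities $\mathbf s_n$ that

$$\Delta\ge\frac{Ng_0\alpha^2\beta^2}{128f^2w^2}. \tag{21}$$

To prove this, put $Z=\sum\int\rho_n^2$ and $\Gamma=\sum\|\nabla\rho_n\|^2$. Advection conserves $Z$. Diffusion and dispersion contribute

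$$-\sum_n\int\big(\beta|\nabla\rho_n|^2+|\mathbf j_n-b\nabla\rho_n|^2\big)$$

to $\dot Z$, with lengths of vectors measured by $D_n$. The force is absorbed by the cubic damping, since $4\rho_n^{3/2}|u_n|\le4g_0\rho_n^3+|u_n|^2/g_0$. The coupling to $\zeta$ is bounded by the Cauchy-Schwarz inequality and Eq. (3), applied to the function $\rho_n$. Hence

$$\begin{aligned}\dot Z&\le-4\mu Z-\beta\Gamma+4|f|\,(2Z\Gamma/N)^{1/2}\|\zeta\|+\|u\|^2/g_0,\\\tfrac d{dt}\|\zeta\|^2&\le-2\alpha\|\zeta\|^2+2w\,\Gamma^{1/2}\|\zeta\|.\end{aligned}$$

Let $V=Z+(\alpha\beta/2w^2)\|\zeta\|^2$. In the resulting bound on $\dot V$, the quadratic form in $\Gamma^{1/2}$ and $\|\zeta\|$ is negative definite as long as

$$Z<Z_0\equiv\frac{N\alpha^2\beta^2}{32f^2w^2}.$$

If $S<g_0Z_0/4$, then $V\le4S/g_0<Z_0$ at all times. It follows that $\dot V\le-V/C+\|u\|^2/g_0$, so $V\to0$. The balance $\frac12\dot M\le-\mu M+C\|\zeta\|Z^{1/2}+(A,u)$ then gives $M\to0$. This proves Eq. (21).

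In summary, dispersion can lower the nucleation barrier near a subcritical Hopf bifurcation by at most a factor of two, and can raise it by an arbitrarily large factor. The barrier of a one-variable Landau potential vanishes as $\epsilon^2$. That law holds in a small cell even without a potential, but Eq. (5) excludes it near onset in an extended cell. There the barrier is linear in $\epsilon$ in the regime of Eq. (7), whereas it does not vanish for the slow-field mechanism. Lifetimes measured close to onset, but with $\Delta\gg\eta$, could distinguish these cases. We have not calculated the prefactor of the Arrhenius law. For moderate dispersion and for Eq. (20) we have only lower bounds, and we do not claim that the sample of Ref. [3] lies in the strongly dispersive regime.

---

[1] H. A. Kramers, Physica **7**, 284 (1940); J. S. Langer, Ann. Phys. (N.Y.) **54**, 258 (1969).

[2] M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. **65**, 851 (1993).

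[3] U. Bisang and G. Ahlers, Phys. Rev. Lett. **80**, 3061 (1998); see also Phys. Rev. E **60**, 3910 (1999).

[4] M. Dennin, G. Ahlers, and D. S. Cannell, Phys. Rev. Lett. **77**, 2475 (1996).

[5] Y. Tu, Phys. Rev. E **56**, R3765 (1997).

[6] H. Riecke and G. D. Granzow, Phys. Rev. Lett. **81**, 333 (1998).

[7] M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems* (Springer, New York, 1984).

[8] R. Graham and T. Tél, Europhys. Lett. **13**, 715 (1990); O. Descalzi and R. Graham, Phys. Lett. A **170**, 84 (1992).

[9] E. Gautier, Ann. Probab. **36**, 896 (2008).

[10] G. Poppe and T. Schäfer, arXiv:1804.10142.

[11] M. Chatzittofi, N. Ziethen, C. Nardini, and M. E. Cates, arXiv:2606.18911; N. Ziethen, M. Chatzittofi, M. E. Cates, and C. Nardini, arXiv:2607.05194.

[12] V. Lequin, G. Biroli, and C. Scalliet, arXiv:2608.05251.

[13] As usual, the weak-noise limit is taken before the cell size and the wave-number cutoff of the noise go to infinity. We take the relation between $\tau$ and $\Delta$ from weak-noise theory; the statements proved here concern $\Delta$. Paths are continuous in the Sobolev space $H^1$, tend to zero in it as $t\to-\infty$, and are locally square-integrable in time with values in $H^2$. In Eq. (20), $\zeta$ also starts from zero, in $L^2$.

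[14] M. I. Weinstein, Commun. Math. Phys. **87**, 567 (1983). For uniqueness and non-degeneracy of $Q$ see M. K. Kwong, Arch. Ration. Mech. Anal. **105**, 243 (1989).

[15] In a square periodic cell of area $\Omega$, let $\bar\rho=M/\Omega$. The function $g\rho^2-k\rho^3$ has second derivative at most $2g$, so $gP-kW$ exceeds its uniform value by at most $g\int(\rho-\bar\rho)^2\le Cg(\int|\nabla\rho|)^2\le4CgMK$. Let $\rho_*$ be the smaller root of $\mu-g\rho+k\rho^2$. If $4Cg\Omega\rho_*\le1$, uniform fields minimize Eq. (4) up to $m_*=\Omega\rho_*$. The uniform path with $u=2\Lambda A$ attains the bound. Hence $\Delta=\Omega(\frac12\mu\rho_*-\frac14g\rho_*^2+\frac16k\rho_*^3)$ for all $b,c,d$.

[16] B. Dodson and J. Murphy, Math. Res. Lett. **25**, 1805 (2018), from which the windows, the logarithmic average, and the Galilean transformation are taken. The functional goes back to J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao, Commun. Pure Appl. Math. **57**, 987 (2004).

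[17] M. Lewin and S. Rota Nodari, Calc. Var. Partial Differ. Equ. **59**, 197 (2020); R. Carles and C. Sparber, Rev. Math. Phys. **33**, 2150004 (2021).

[18] H. Berestycki, T. Gallouët, and O. Kavian, C. R. Acad. Sci. Paris, Sér. I **297**, 307 (1983), combined with uniqueness of the positive solution.

[19] L. E. Payne and D. H. Sattinger, Israel J. Math. **22**, 273 (1975).

[20] O. Thual and S. Fauve, J. Phys. (Paris) **49**, 1829 (1988); S. Fauve and O. Thual, Phys. Rev. Lett. **64**, 282 (1990).

[21] J. Ricaud, arXiv:2612.22830, Theorem 1.1, for dimension two and exponents 3 and 5. Among the numbered results it is needed only for Eq. (6).
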